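# Strict physicality of Landau–de Gennes minimizers in three dimensions: regularity and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball asked whether minimizers of the Landau–de Gennes energy with the Ball–Majumdar singular potential keep their eigenvalues away from $-1/3$ for general elastic constants. In two dimensions they do. We show that in three dimensions the answer is no: for a uniformly elliptic energy with the cubic elastic term, and smooth strictly physical boundary data, the unique minimizer can be discontinuous and reach the physical boundary. For the quadratic elastic energy we show that the answer is yes when $-1.4\le (L_2+L_3)/L_1\le 14.6$. This holds up to the boundary, for every equilibrium and every convex singular potential. We also prove interior regularity for an explicit range of the cubic constant.

## 1. Introduction

Let $\mathcal S$ be the space of symmetric traceless $3\times3$ matrices, and let $K=\{Q\in\mathcal S: Q+\frac13I\ge0\}$. Its interior $K^\circ$ consists of the tensors with eigenvalues in $(-\frac13,\frac23)$. A *singular potential* is a function $f$ that is smooth and convex on $K^\circ$, tends to $+\infty$ at $\partial K$, and equals $+\infty$ off $K^\circ$. No rate of blow-up is assumed.

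Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, $g\in C^\infty(\mathcal S)$ and $L_1>0$. We study
$$E[Q]=\int_\Omega \tfrac12\big(L_1Q_{ij,k}Q_{ij,k}+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ik,j}Q_{ij,k}+L_4Q_{lk}Q_{ij,l}Q_{ij,k}\big)+f(Q)+g(Q).$$
The Ball–Majumdar model [2] has $f=Tf_{BM}$ and $g=-\kappa|Q|^2$, with $T>0$ and $\kappa\ge0$. In dual form (see [10]),
$$f_{BM}(Q)=\sup_{\Lambda=\Lambda^T}\Big\{\Lambda:(Q+\tfrac13I)-\log\operatorname{avg}_{p\in S^2}e^{\Lambda p\cdot p}\Big\}.\tag{1}$$

Fix $Q_b\in C^\infty(\overline\Omega;K^\circ)$. A map $Q\in Q_b+H^1_0(\Omega;\mathcal S)$ is *admissible* if $f(Q)\in L^1$. An admissible $Q$ is an *equilibrium* if
$$\liminf_{t\downarrow0}t^{-1}\big(E[Q+t(P-Q)]-E[Q]\big)\ge0$$
for every admissible $P$. Global and local minimizers are equilibria. Since $Q_{ij,j}Q_{ik,k}-Q_{ik,j}Q_{ij,k}$ is a null Lagrangian, $L_2$ and $L_3$ matter only through their sum.

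The basic question, raised by Ball [1, §4.3], is whether minimizers are *strictly physical*, that is, whether they stay at a positive distance from $\partial K$. It is recorded as open in [6, Remark 2.3], where strict physicality is assumed for the numerical analysis of the model.

### Previous results

- If $L_2=L_3=L_4=0$, the answer is yes, by a maximum principle (Ball and Majumdar [2]; see [1]).
- On two-dimensional domains, minimizers are regular and strictly physical in the interior for all coercive elastic constants, including $L_4\neq0$ (Bauman and Phillips [3]).
- In three dimensions, minimizers are regular off a closed null set (Evans, Kneuss and Tran [4]). For $L_4=0$ the same authors prove $H^2_{loc}$ regularity. They also show that the *contact set* $\mathcal C=\{x:Q(x)\in\partial K\}$ has dimension at most one, under a hypothesis satisfied by $f_{BM}$.
- Geng and Tong [5] treat $L_3=L_4=0$ and $L_2/L_1>-3/5$. They show that $\mathcal C$ misses a given $V\Subset\Omega$ if $|L_2|$ is below an unquantified threshold depending on $V$. They obtain $\mathcal C=\emptyset$ if $f$ blows up like a sufficiently high power of the inverse distance, which excludes $f_{BM}$. They also prove continuity at $\partial\Omega$ off an $\mathcal H^1$-null set.
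- For the periodic gradient flow with $L_4=0$ and $|L_2+L_3|<L_1$, Liu and Xu [10] prove $\dim\mathcal C\le1$ at almost every time.

### New results

Let $A_-=-1.406\ldots$ and $A_+=14.63\ldots$ be the largest negative zero and the positive zero of
$$864+1008A+249A^2-22A^3.\tag{2}$$

**Theorem A (quadratic energy).** *Let $L_4=0$ and $A=(L_2+L_3)/L_1>-3/2$, which is the full range of strong ellipticity. Let $f$ be any singular potential and $Q$ any equilibrium.*

*(a) If $A_-<A<A_+$, then $Q\in C^\infty(\overline\Omega;K^\circ)$. In particular $Q$ is strictly physical.*

*(b) For every $A$, we have $Q\in H^2(\Omega)\subset C^{1/2}(\overline\Omega)$. The contact set is a compact subset of $\Omega$ of zero Newtonian capacity, and $Q$ is smooth on $\overline\Omega\setminus\mathcal C$.*

*(c) If $A\ge A_+$, contact can occur only at a perfectly aligned state $n\otimes n-\frac13I$.*

The ratio of the splay and twist constants is $1+A/2$, so (a) covers all ratios from $0.3$ to $8.3$. The proof also shows that the contact set of the flow in [10] is empty at almost every time.

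**Theorem B (counterexample).** *Consider the Ball–Majumdar model with $L_2=L_3=0$ and $2.9L_1\le L_4<3L_1$. There are $R_0>0$ and a smooth function $s:(0,R_0]\to(0,1)$ with*
$$s(r)=1-\frac{T\,r^2}{2(L_4-2L_1)}+O(r^4)$$
*such that, for every $R\le R_0$, the field*
$$Q_*(x)=s(|x|)\Big(\frac{x\otimes x}{|x|^2}-\frac13I\Big)$$
*is the unique global minimizer of $E$ on $B_R$ for its own boundary values.*

Here the elastic density is at least $\frac12(L_1-L_4/3)|\nabla Q|^2$ on $K$, and the boundary values are smooth and strictly physical. No symmetry is imposed on competitors. Nevertheless $Q_*$ is discontinuous at $0$, and its least eigenvalue tends to $-\frac13$ there. The core of this defect becomes perfectly ordered instead of melting. Thus the theorem of [3] fails in three dimensions.

**Theorem C (moderate cubic term).** *Let $L_2+L_3=0$ and $-L_1<L_4<2L_1$. For any singular potential, every minimizer belongs to $C^\infty(\Omega;K^\circ)$.*

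These results do not classify all elastic constants. In particular, I do not decide whether $\mathcal C$ is empty for $A\notin(A_-,A_+)$, or what minimizers do for $2L_1\le L_4<2.9L_1$.

### Methods

Theorem A(a) replaces the maximum principle by an integral inequality with weight $1/|x|$. This is in the tradition of the weighted inequalities of Cordes and Koshelev, and of Maz'ya's weighted positivity (see [11] for the Lamé system). We pair the operator with $\Delta Q$, as in the Brezis–Stampacchia theory of variational inequalities, because this pairing exploits the convexity of $f$.

Theorem B is proved by a calibration whose leading term is a truncation of Lin's null Lagrangian [8]. Theorem C uses a one-sided condition in the spirit of Hildebrandt–Widman and Giaquinta–Giusti (see [7]).

Throughout, $r=|x|$ and $\omega=x/r$, except where $r$ denotes the radius of a ball.

## 2. A weighted inequality

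In Sections 2 and 3 we take $L_4=0$ and normalize $L_1=1$. Up to a constant, the elastic energy is $\frac12\int|\nabla Q|^2+A|\operatorname{div}Q|^2$. Its first variation is $-\mathcal LQ$, where
$$\mathcal L=\Delta+A\,\Pi(\nabla),\qquad \Pi(\xi)V=\tfrac12(V\xi\otimes\xi+\xi\otimes V\xi)-\tfrac13(V\xi\cdot\xi)I .$$
For $|\omega|=1$, the operator $\Pi(\omega)$ is symmetric on $\mathcal S$. It equals $\frac23$ on $\omega\otimes\omega-\frac13I$, equals $\frac12$ on $\{\omega\otimes v+v\otimes\omega:v\perp\omega\}$, and vanishes on $\{V:V\omega=0\}$. By Plancherel's theorem, the energy is coercive on $H^1_0$ for $A>-\frac32$.

**Proposition 1.** *If $A_-<A<A_+$, there is $c>0$ such that every compactly supported $U\in W^{2,6}(\mathbb R^3;\mathcal S)$ satisfies*
$$\int\frac{\mathcal LU:\Delta U}{|x|}\,dx\ \ge\ c\int\frac{|\Delta U|^2}{|x|}\,dx .$$

*Proof.* **Step 1: separation of variables.** By density we may take $U$ smooth. Replace it by $\zeta(j^{-1}\log r)(U-U(0))$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. We have $|U-U(0)|\le Cr$ and $|\nabla U|\le C$. Hence the terms of the Hessian in which the cutoff is differentiated have squared norm $O(1/j)$ in $L^2(dx/|x|)$.

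We may therefore assume that $U\in C_c^\infty(\mathbb R^3\setminus\{0\})$, and that it contains finitely many spherical harmonics. By Plancherel's theorem in $\log r$, it suffices to prove the corresponding Hermitian inequality on $S^2$, uniformly in $\tau\neq0$, for
$$U=r^\mu\sum_lY_l(\omega),\qquad \mu=1+i\tau .$$
A subscript $l$ denotes the component whose entries are spherical harmonics of degree $l$.

If $h$ is a homogeneous harmonic polynomial of degree $l$, then $x_ih-r^2\partial_ih/(2l+1)$ is harmonic. This gives
$$\partial_i(r^\mu Y_l)=r^{\mu-1}\big[(\mu-l)(\omega_iY_l)_{l+1}+(\mu+l+1)(\omega_iY_l)_{l-1}\big].$$
Put $Z_l=(\mu-l)(\mu+l+1)Y_l$ and $\alpha_l=\frac{\mu-l-2}{\mu+l+1}$. Applying the formula twice, we find on $S^2$ that
$$\Delta U=Z:=\sum_l Z_l,\qquad \Pi(\nabla)U=\sum_l\big[\alpha_l(\Pi Z_l)_{l+2}+(\Pi Z_l)_l+\alpha_{l-2}^{-1}(\Pi Z_l)_{l-2}\big],$$
where $\Pi$ denotes multiplication by $\Pi(\omega)$. Therefore, in $L^2(S^2)$,
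$$\operatorname{Re}\langle\Pi(\nabla)U,\Delta U\rangle=\sum_l\langle\Pi Z_l,Z_l\rangle+\sum_l\operatorname{Re}\big[(\alpha_l+1/\bar\alpha_l)\langle\Pi Z_l,Z_{l+2}\rangle\big].$$
After multiplying the $Z_l$ by suitable unimodular constants, this becomes
$$\mathfrak q(Z)=\langle\Pi Z,Z\rangle+2\sum_le_l\operatorname{Re}\langle\Pi Z_l,Z_{l+2}\rangle,\qquad e_l=\tfrac12\big(|\alpha_l|+|\alpha_l|^{-1}\big)-1 .$$
Since $|\alpha_l|^2=\frac{(l+1)^2+\tau^2}{(l+2)^2+\tau^2}$, we have $0\le e_l\le\frac1{2(l+1)(l+2)}$. We must show that
$$\|Z\|^2+A\,\mathfrak q(Z)\ge c\|Z\|^2.\tag{3}$$

**Step 2: the block generated by constants.** For constant $V\in\mathcal S$, put
$$V_1=\Pi V,\qquad V_2=(V\omega\cdot\omega)(\omega\otimes\omega-\tfrac13I)=6\Pi^2V-3\Pi V.$$
Taking Laplacians of the corresponding homogeneous polynomials gives $(\Delta_{S^2}+6)V_1=2V$ and $(\Delta_{S^2}+20)V_2=8V_1$. Hence $p_k(\Pi)V$ has pure degree $2k$, where
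$$p_0=1,\qquad p_1=t-\tfrac13,\qquad p_2=t^2-\tfrac{25}{42}t+\tfrac1{105}.$$
Modulo the minimal polynomial $t(t-\frac12)(t-\frac23)$ of $\Pi$,
$$tp_0=p_1+\tfrac13p_0,\qquad tp_1=p_2+\tfrac{11}{42}p_1+\tfrac7{90}p_0,\qquad tp_2=\tfrac47p_2+\tfrac4{245}p_1 .$$

Let $\mathcal B$ be the complex span of all the $p_k(\Pi)V$. It is invariant under $\Pi$ and under the projections $Z\mapsto Z_l$. These operators are symmetric, so $\mathfrak q$ splits over $\mathcal B\oplus\mathcal B^\perp$.

The recurrence and the symmetry of $\Pi$ give $\|p_1(\Pi)V\|^2=\frac7{90}\|V\|^2$ and $\|p_2(\Pi)V\|^2=\frac4{245}\|p_1(\Pi)V\|^2$. In an orthonormal basis, $\mathfrak q|_{\mathcal B}$ therefore consists of five copies of
$$J=\begin{pmatrix}\frac13&b_1&0\\ b_1&\frac{11}{42}&b_2\\0&b_2&\frac47\end{pmatrix},\qquad b_1^2=\tfrac7{90}(1+e_0)^2\le\tfrac{35}{288},\qquad b_2^2=\tfrac4{245}(1+e_2)^2\le\tfrac{125}{7056}.$$
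The least eigenvalue of the tridiagonal matrix $I+AJ$ is nonincreasing in $|b_1|$ and $|b_2|$, as one sees by choosing signs in the Rayleigh quotient. At the maximal values of $b_1^2$ and $b_2^2$,
$$\det(I+AJ)=1+\tfrac76A+\tfrac{83}{288}A^2-\tfrac{11}{432}A^3,$$
which is (2) divided by $864$. By continuity from $A=0$, this matrix is positive definite for $A_-<A<A_+$. This proves (3) on $\mathcal B$.

**Step 3: the complement.** On $\mathcal B^\perp$ we have $Z_0=0$. Since $\|\Pi-\frac13\|\le\frac13$, we have $|\langle\Pi Z_l,Z_{l+2}\rangle|\le\frac13\|Z_l\|\|Z_{l+2}\|$. The second term of $\mathfrak q$ is thus at most $\frac13(\frac1{12}+\frac1{40})\|Z\|^2$ in absolute value. Hence
$$-\tfrac{13}{360}\|Z\|^2\le\mathfrak q(Z)\le\tfrac{253}{360}\|Z\|^2 .$$
As $-\frac{360}{253}<A_-$ and $A_+<\frac{360}{13}$, (3) holds on $\mathcal B^\perp$ too. ∎

## 3. Proof of Theorem A

### 3.1 Consequences of convexity

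We may assume $f\ge0$. The Moreau envelopes
$$f_\delta(P)=\min_{P'}\Big\{f(P')+\frac{|P-P'|^2}{2\delta}\Big\}$$
are convex, have Lipschitz gradients, and increase to $f$ as $\delta\downarrow0$. They satisfy $|Df_\delta|\le|Df|$ on $K^\circ$. They are smooth, because $P\mapsto P+\delta Df(P)$ is a diffeomorphism of $K^\circ$ onto $\mathcal S$.

**Lemma 2.** *If $P_j\in K^\circ$ and $P_j\to Q_0\in\partial K$, then $|Df(P_j)|\to\infty$. Every limit point of $Df(P_j)/|Df(P_j)|$ is an outer normal to $K$ at $Q_0$.*

*Proof.* For each $P\in K^\circ$ we have $Df(P_j):(P_j-P)\ge f(P_j)-f(P)\to+\infty$. ∎

**Lemma 3.** *Let $Q$ take values in $K^\circ$ almost everywhere near $0$, and let $Q_0\in K$ and $\alpha>0$. With $r_j=2^{-j}$ and $j$ large, suppose that*
$$\operatorname{avg}_{B_{r_j}}|Q-Q_0|\le Cr_j^\alpha,\qquad\sum_jr_j^\alpha\operatorname{avg}_{B_{r_j}}|Df(Q)|<\infty .$$
*Then $Q_0\in K^\circ$.*

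*Proof.* By Chebyshev's inequality, $Q$ takes a value $P_j\in K^\circ$ with $|P_j-Q_0|\le3Cr_j^\alpha$ and $|Df(P_j)|\le3\operatorname{avg}_{B_{r_j}}|Df(Q)|$. Convexity gives
$$f(P_j)-f(P_{j-1})\le|Df(P_j)|\,|P_j-P_{j-1}|,$$
and the right side is summable. So $f(P_j)$ stays bounded while $P_j\to Q_0$. ∎

### 3.2 The global $H^2$ estimate

Put $G=-Dg(Q)$. In this subsection and the next, the estimates use only $G\in L^6$. The equilibrium $Q$ is the unique minimizer, with its boundary data, of the strictly convex functional
$$P\mapsto\int_\Omega\tfrac12|\nabla P|^2+\tfrac A2|\operatorname{div}P|^2+f(P)-G:P .$$
Let $Q_\delta$ be the minimizer with $f_\delta$ in place of $f$, and set $\varphi_\delta=f_\delta(Q_\delta)$. Comparison with $Q_b$ bounds $\|Q_\delta\|_{H^1}+\|\varphi_\delta\|_{L^1}$. Lower semicontinuity and $f_\delta\uparrow f$ show that $Q_\delta\rightharpoonup Q$ and that the energies converge. Hence $Q_\delta\to Q$ in $H^1$.

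Linear elliptic theory gives $Q_\delta\in W^{2,6}(\Omega)$, and
$$\mathcal LQ_\delta=Df_\delta(Q_\delta)-G,\qquad Df_\delta(Q_\delta):\Delta Q_\delta\le\Delta\varphi_\delta .\tag{4}$$
The inequality follows from convexity. Put $V=Q_\delta-Q_b$ and $\mathsf N=1+\|V\|_{H^2}$. Then $\|Df_\delta(Q_\delta)\|_{L^2}\le C\mathsf N$. All constants below are independent of $\delta$.

By (4) and the trace theorem,
$$\int_\Omega\mathcal LV:\Delta V\le\int_{\partial\Omega}Df_\delta(Q_b):\partial_\nu Q_\delta+C\mathsf N\le C\mathsf N.\tag{5}$$

Let $X$ be a smooth vector field on $\overline\Omega$ tangent to $\partial\Omega$, regarded as a derivation. Convexity gives $Df_\delta(Q_\delta):X^2Q_\delta\le X^2\varphi_\delta$. Two integrations by parts give $\int X^2\varphi_\delta\le C\int\varphi_\delta\le C$. Thus $\int\mathcal LV:X^2V\le C\mathsf N$.

For smooth $V$ vanishing on $\partial\Omega$, both $XV$ and $X^2V$ vanish there. Integration by parts and coercivity then give
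$$\int_\Omega\mathcal LV:X^2V\ge c\|\nabla XV\|_{L^2}^2-C\|\nabla V\|_{L^2}\|\nabla XV\|_{L^2}.$$
This extends to $H^2\cap H^1_0$ by density. Therefore
$$\|\nabla XV\|_{L^2}^2\le C\mathsf N.\tag{6}$$

Choose finitely many such fields $X_i$ that span $\mathbb R^3$ at interior points and span the tangent plane at boundary points. A Hessian annihilating all the $X_i(x)$ is zero if $x\in\Omega$. If $x\in\partial\Omega$, it has the form $S\otimes\nu\otimes\nu$ with $S\in\mathcal S$. On such a Hessian, the form $\mathcal LV:\Delta V$ equals $(I+A\Pi(\nu))S:S\ge c|S|^2$. By compactness, we have pointwise on $\overline\Omega$
$$c|\nabla^2V|^2\le\mathcal LV:\Delta V+C\sum_i|\nabla X_iV|^2+C|\nabla V|^2 .$$
Together with (5) and (6), this gives $\mathsf N^2\le C\mathsf N$.

Hence $Q_\delta$ is bounded in $H^2(\Omega)$ and converges uniformly to $Q\in H^2(\Omega)$. Since $Q=Q_b\in K^\circ$ on $\partial\Omega$, the set $\mathcal C$ is a compact subset of $\Omega$. It has measure zero because $f(Q)\in L^1$. Off $\mathcal C$ we have $\mathcal LQ=Df(Q)+Dg(Q)$, so $Q$ is smooth on $\overline\Omega\setminus\mathcal C$ by Schauder theory.

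### 3.3 Proof of (a) and (b)

Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\mathcal C$. Multiply the inequality in (4) by $\zeta^2/|x-x_0|$ and integrate by parts. Uniformly for $x_0\in\mathcal C$,
$$4\pi\varphi_\delta(x_0)\le C-\int\frac{\zeta^2\,Df_\delta(Q_\delta):\Delta Q_\delta}{|x-x_0|}\,dx.\tag{7}$$
For each $x_0\in\mathcal C$, the left side tends to $+\infty$ as $\delta\to0$.

The numerator in (7) is bounded in $L^1$. If $\mathcal C$ had positive capacity, it would carry a probability measure with bounded Newtonian potential. Integrating (7) against that measure would contradict Fatou's lemma. This completes the proof of (b).

Now let $A_-<A<A_+$ and $U=\zeta Q_\delta$. The numerator in (7) equals $(\mathcal LU+\zeta G):\Delta U$, up to terms that are bounded in $L^1$ and supported in $\operatorname{supp}\nabla\zeta$. Proposition 1 and Young's inequality give
$$4\pi\varphi_\delta(x_0)\le C+C\int_\Omega\frac{|G|^2}{|x-x_0|}\,dx\le C .$$
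Thus $\mathcal C=\emptyset$, which proves (a). ∎

**The gradient flow.** The same proof works on the torus, with $X_i=\partial_i$ and a cutoff around $x_0$. The solution in [10, Theorem 1.1] has $|A|<1$. For almost every $t$ it satisfies $Q(t)\in H^2$ and $\partial_tQ(t)\in H^1$, and it solves $\mathcal LQ=Df(Q)-G$ almost everywhere, with $G\in L^6$. Hence $Q(t)$ minimizes the corresponding convex functional, uniquely since $f_{BM}$ is strictly convex. Its contact set is therefore empty.

### 3.4 Proof of (c)

We use only $A>0$. Suppose that $0\in\mathcal C$, put $Q_0=Q(0)$, and assume that $Q_0+\frac13I$ has rank two. Let the unit vector $n$ span its kernel, and put $N=n\otimes n-\frac13I$. The only outer unit normal to $K$ at $Q_0$ is $-N/|N|$.

Take a cutoff $\zeta\ge0$ equal to $1$ near $0$. Set
$$U=\zeta(Q-Q_0),\qquad u=N:U,\qquad H=-\mathcal LU\in L^2(\mathbb R^3).$$
Then $u\ge0$ and $u(0)=0$.

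For an even function $k$ on $S^2$, the Fourier transform of $k(\omega)/(2\pi^2r^2)$ is $|\xi|^{-1}$ times the mean of $k$ over the great circle $\xi^\perp$. This averaging operator, the Funk transform, is invertible on even polynomials. Hence
$$v(x):=(-\Delta)^{1/2}u(x)=\frac1{2\pi^2}\int k\Big(\frac{x-y}{|x-y|}\Big):\frac{H(y)}{|x-y|^2}\,dy,$$
where $k$ is the even $\mathcal S$-valued polynomial whose great-circle means are $(I+A\Pi(\xi))^{-1}N$ for $|\xi|=1$.

Put $\gamma_1=(1+A/2)^{-1}$ and $\gamma_2=(1+2A/3)^{-1}$, so that $0<\gamma_2<\gamma_1<1$. With $t=n\cdot\xi$, the eigenspace decomposition of $\Pi(\xi)$ gives
$$(I+A\Pi(\xi))^{-1}N:N=\tfrac12(1-t^2)^2+2\gamma_1t^2(1-t^2)+\tfrac32\gamma_2(t^2-\tfrac13)^2 .$$
With $w=n\cdot\omega$, the means of $w^2$ and $w^4$ over $\xi^\perp$ are $\frac12(1-t^2)$ and $\frac38(1-t^2)^2$. It follows that
$$k(\omega):N=\tfrac23\gamma_2+4(\gamma_1-\gamma_2)w^2(1-w^2)+\tfrac43(1-\gamma_1)w^4>0 .$$

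By Lemma 2, $H/|H|$ is arbitrarily close to $N/|N|$ almost everywhere on a sufficiently small ball $B_\rho$. Thus $v\ge c\phi_1-C\phi_2$, where
$$\phi_1=r^{-2}*(|H|1_{B_\rho}),\qquad \phi_2=r^{-2}*(|H|1_{B_\rho^c}).$$
The function $\phi_1$ is nonnegative and lower semicontinuous. The function $\phi_2$ belongs to $L^6$ and is bounded near $0$.

Let $P_t$ be the Poisson semigroup. We have $P_tu(0)\ge0=u(0)$ and $\partial_tP_tu=-P_tv$. By the mean value theorem, $P_{t_j}v(0)\le0$ for some sequence $t_j\downarrow0$. Hence $\phi_1(0)\le\liminf_j P_{t_j}\phi_1(0)<\infty$, and so
$$\int|H(y)|\,|y|^{-2}\,dy<\infty.\tag{8}$$

The fundamental matrix of $\mathcal L$ gives $|\nabla U|\le C\,r^{-2}*|H|$. Also $\operatorname{avg}_{x\in B_R}|x-y|^{-2}\le C|y|^{-2}$. Thus (8) bounds $\operatorname{avg}_{B_R}|\nabla U|$ uniformly in $R$. Poincaré's inequality on dyadic balls yields $\operatorname{avg}_{B_R}|Q-Q_0|\le CR$ for small $R$.

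Near $0$ we have $|Df(Q)|\le|H|+C$. By (8), Lemma 3 applies with $\alpha=1$ and gives $Q_0\in K^\circ$, a contradiction. So $Q_0+\frac13I$ has rank one. ∎

## 4. Proof of Theorem B

Put $M=Q+\frac13I$, $\varepsilon=L_1/L_4-\frac13\in(0,\frac1{87}]$ and $\theta=2T/L_4$. After multiplication by $2/L_4$, the energy density is $e+\psi$, where
$$e=(\varepsilon\delta_{kl}+M_{kl})\,\partial_kM:\partial_lM,\qquad\psi=\theta f_{BM}(Q)-\frac{2\kappa}{L_4}|Q|^2 .$$
Constants in this section may depend on $\varepsilon$, $\theta$ and $\kappa/L_4$.

Let $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ be the eigenvalues of $M$, and set
$$\sigma=1-\lambda_1,\qquad\beta=\tfrac12(\lambda_2-\lambda_3)\in[0,\sigma/2].$$
Let $F(\sigma)$ be the value of $\psi$ when $\beta=0$.

### 4.1 The potential near perfect alignment

**Lemma 4.** *As $\sigma\to0$, we have $F'(\sigma)=-\theta/\sigma+O(1)$ and $F''(\sigma)=\theta\sigma^{-2}(1+o(1))$. There is $c_1>0$ such that $\psi\ge F(\sigma)+c_1\beta^2/\sigma^2$ for small $\sigma$.*

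*Proof.* Take $M=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. On $S^2$, the function $w=1-p_1^2$ has distribution $dw/(2\sqrt{1-w})$. Hence
$$\operatorname{avg}\,w^je^{-\ell w}=\tfrac12\,j!\,\ell^{-j-1}\big(1+O(1/\ell)\big)\qquad(\ell\to\infty).$$
Write $\langle\cdot\rangle$ for the mean under the probability density proportional to $e^{-\ell w}$.

For $\beta=0$, the concave problem (1) is solved by $\Lambda p\cdot p=-\ell w$, where $\langle w\rangle=\sigma$. Thus $\ell=1/\sigma+O(1)$. The first two $\sigma$-derivatives of $f_{BM}$ are $-\ell$ and $1/\operatorname{Var}w=\ell^2(1+o(1))$. This proves the claims about $F$.

For general $\beta$, test (1) with $\Lambda p\cdot p=-\ell w+h(p_2^2-p_3^2)$, where $0\le h\le\ell/2$. By the symmetry $p_2\leftrightarrow p_3$, the gain over the value at $\beta=0$ is at least
$$2h\beta-\log\langle\cosh hw\rangle\ge2h\beta-Ch^2\sigma^2 .$$
Take $h=c\beta/\sigma^2$ with $c$ small. The term $|Q|^2$ changes only by $2\beta^2$, which is absorbed for small $\sigma$. ∎

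### 4.2 The radial profile

Define
$$a(\sigma)=\tfrac32(\varepsilon+1-\sigma),\qquad\eta(\sigma)=\int_0^\sigma\sqrt a,\qquad m(\sigma)=(2\varepsilon+\sigma)(1-\tfrac32\sigma)^2 .$$
Note that $m(0)=2\varepsilon$ and $m'(0)=1-6\varepsilon>0$. For the radial field
$$M=(1-\sigma(r))\,\omega\otimes\omega+\tfrac12\sigma(r)(I-\omega\otimes\omega),\tag{9}$$
we have $e=a(\sigma)\sigma'^2+2m(\sigma)/r^2$. The radial Euler–Lagrange equation is
$$2\sqrt{a(\sigma)}\,\Delta[\eta(\sigma)]=\frac{2m'(\sigma)}{r^2}+F'(\sigma).\tag{10}$$

**Lemma 5.** *Let $c_0=\theta/(2m'(0))$. On some interval $(0,r_0)$, equation (10) has a smooth solution $\sigma_*=c_0r^2+O(r^4)$. Moreover, $\sigma_*'=O(r)$ and $\Delta\eta_*=O(1)$, where $\eta_*=\eta(\sigma_*)$.*

*Proof.* Let $\sigma=c_0r^2+\gamma r^4$, with $|\gamma|\le\Gamma$ and $r\le r_0(\Gamma)$. By Lemma 4, the right side of (10) is $\theta\gamma/c_0^2+O(1)$. For constant $\gamma$, the left side is $O(1)$. Both error bounds are independent of $\Gamma$ if $r_0(\Gamma)$ is small enough.

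For large $\Gamma$, the functions $\eta(c_0r^2\mp\Gamma r^4)$ are therefore ordered lower and upper solutions of (10), viewed as a semilinear equation for $\eta$. On each interval $[\rho,r_0]$ there is a solution between them. These solutions have uniformly bounded Laplacians, so a subsequence converges to a solution $\eta_*$ as $\rho\to0$.

Finally, $(r^2\eta_*')'=O(r^2)$, so $r^2\eta_*'$ has a limit at $0$. This limit is zero because $\eta_*$ is bounded. Hence $\eta_*'=O(r)$. ∎

Let $M_*$ be the field (9) with profile $\sigma_*$. It has finite energy, and $s=1-\frac32\sigma_*$ has the expansion stated in Theorem B. It remains to prove minimality.

### 4.3 The leading null Lagrangian

Where $\sigma<\frac12$, the eigenvalue $\lambda_1$ is simple. Let $n=n_1,n_2,n_3$ be an orthonormal eigenframe at the point under consideration. Derivatives of $n$ are defined by the chain rule:
$$n_j\cdot\partial n=\frac{n_j\cdot(\partial M)n}{\lambda_1-\lambda_j}\qquad(j=2,3).$$
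Set
$$B_{jk}=n_j\cdot\partial_{n_k}n\quad(j,k\in\{2,3\}),\qquad d=\operatorname{tr}B=\operatorname{div}n,\qquad b=\partial_nn .$$
Let $\nabla_\perp$ denote the part of the gradient orthogonal to $n$.

We have $e=\sum_k(\varepsilon+\lambda_k)|\partial_{n_k}M|^2$. Since $\partial M$ is traceless,
$$|\partial M|^2\ge\tfrac32(\partial\sigma)^2+2\sum_{j=2,3}(\lambda_1-\lambda_j)^2(n_j\cdot\partial n)^2.$$
Also $\lambda_1-\lambda_j\ge1-2\sigma$ for $j=2,3$. For $\sigma\le\frac13$ we obtain
$$e\ge a(\sigma)(\partial_n\sigma)^2+\tfrac32\varepsilon|\nabla_\perp\sigma|^2+\tfrac43(1-2\sigma)^2|b|^2+q(B),\tag{11}$$
where
$$q(B)=2\sum_{j,k=2,3}(\lambda_1-\lambda_j)^2(\varepsilon+\lambda_k)B_{jk}^2.$$

Choose a smooth nonincreasing function $\chi(\sigma)$ equal to $1$ on $[0,\frac1{20}]$ and to $0$ for $\sigma\ge\frac13$, with $|\chi'|\le6(1-2\sigma)$ in between. This is possible because $\int_{1/20}^{1/3}6(1-2\sigma)\,d\sigma>1$. The vector field
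$$X_1=2\varepsilon\chi(\sigma)(d\,n-b)$$
does not depend on the sign of $n$. Since $\operatorname{div}(d\,n-b)=(\operatorname{div}n)^2-\operatorname{tr}(\nabla n)^2=2\det B$,
$$\operatorname{div}X_1=4\varepsilon\chi\det B+2\varepsilon\chi'\,(d\,\partial_n\sigma-b\cdot\nabla_\perp\sigma).\tag{12}$$

**Lemma 6.** *For each $\sigma_1>0$ there is $c>0$ such that $e-\operatorname{div}X_1\ge c|\nabla M|^2$ wherever $\sigma\ge\sigma_1$.*

*Proof.* We always have $e\ge\varepsilon|\nabla M|^2$, so we may assume $\sigma\le\frac13$. The inequality $|Y|^2\ge2|\det Y|$ for $2\times2$ matrices gives
$$q(B)\ge4\varepsilon\varrho\,|\det B|,\qquad\varrho=(1-\sigma)(1-2\sigma)\sqrt{1+\sigma/\varepsilon}.$$
We also have $q(B)\ge\varepsilon(1-2\sigma)^2d^2$.

The first term in (12) is thus at most $(\chi/\varrho)q(B)$. The second vanishes for $\sigma\le\frac1{20}$. Otherwise, by Young's inequality, it is at most
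$$(\partial_n\sigma)^2+36\varepsilon\,q(B)+(1-2\sigma)^2|b|^2+36\varepsilon^2|\nabla_\perp\sigma|^2 .$$

The function $\log\varrho$ is concave. For $\varepsilon\le\frac1{87}$,
$$\varrho(0)=1,\qquad\varrho(\tfrac1{20})>\tfrac74,\qquad\varrho(\tfrac14)>\tfrac74,\qquad\varrho(\tfrac13)>1 .$$
The total coefficient of $q(B)$ is therefore at most:

- $1/\varrho<1$ on $(0,\frac1{20}]$;
- $\frac47+\frac{36}{87}<1$ on $[\frac1{20},\frac14]$;
- $\frac5{24}+\frac{36}{87}<1$ on $[\frac14,\frac13]$, where $\chi\le\int_{1/4}^{1/3}6(1-2\sigma)\,d\sigma=\frac5{24}$.

Since $a\ge1+\frac32\varepsilon$, comparison with (11) gives $\operatorname{div}X_1\le(1-c')e$ for $\sigma_1\le\sigma\le\frac13$, with $c'>0$. ∎

### 4.4 The full calibration

Put $k(r)=2(m(\sigma_*)-m(0))/r$. By Lemma 5, $k=O(r)$ and $k'=O(1)$. With $\nu=n\cdot\omega$, define
$$X_2=\chi(\sigma)\big[r^{3/2}(d\,n-b)-\tfrac72r^{1/2}\nu\,n\big],\qquad X_3=\chi(\sigma)\,k(r)\,\nu\,n,\qquad X_4=2\eta(\sigma)\nabla\eta_*,$$
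and
$$\Phi[M]=e+\psi-\operatorname{div}(X_1-X_2+X_3+X_4).$$
The field $X_2$ pins the defect at the origin. Its divergence has size $r^{-1/2}$, which will dominate the logarithm in the bulk energy.

Each $X_i$ is independent of the sign of $n$. For $M\in H^1$ with values in $K+\frac13I$, each has an $L^1$ distributional divergence given by the formal expression. For $X_1$ this follows by mollification, since (12) is a quadratic form in $\nabla M$ with coefficients continuous in $M$. For the other fields it follows from this and the product and chain rules.

Let $M$ be a finite-energy competitor on $B_R$, with $R<r_0$, and extend it by $M_*$. Then $X_i[M]-X_i[M_*]$ has compact support in $B_{r_0}$. So the energy difference equals $\int_{B_R}(\Phi[M]-\Phi[M_*])$, and Theorem B follows from the next statement.

**Proposition 7.** *There is $R_0\in(0,r_0)$ such that $\Phi[M]\ge\Phi[M_*]$ pointwise for $0<r\le R_0$, for all values of $M$ and $\nabla M$. Equality forces $M=M_*(x)$.*

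*Proof.* We may assume $\psi<\infty$, so $\sigma>0$. Where $n$ is defined, choose its sign so that $\nu\ge0$. Put $\omega_\perp=\omega-\nu n$, so that $0\le1-\nu\le|\omega_\perp|^2=1-\nu^2$.

Split $B=B^++B^-$ into its conformal and anticonformal parts. Set
$$z=\tfrac r2\big(d+i(B_{32}-B_{23})\big),\qquad y=|z|^2,\qquad \mathcal D=|z-1|^2+|\omega_\perp|^2,\qquad \mathcal R=|B^-|^2+|b|^2 .$$
Then $|B^+|^2=2y/r^2$ and $2\det B=|B^+|^2-|B^-|^2$. For $M_*$ we have $z=1$ and $\mathcal D=\mathcal R=\beta=0$. For any radial function $h$,
$$\operatorname{div}(h\,\nu\,n)=h\big(\nu d+\omega_\perp\cdot b+|\omega_\perp|^2/r\big)+h'\nu^2.\tag{13}$$

**Step 1: four estimates for $\sigma\le\frac1{20}$.** Here $\chi=1$ and $\chi'=0$.

The coefficients of $q$ equal $m(\sigma)+O(\beta)$. The substitution $\beta\mapsto-\beta$ exchanges the $22$ and $33$ coefficients, and also the $23$ and $32$ coefficients. Hence $q(B^+)=(m(\sigma)+O(\beta^2))|B^+|^2$. The cross term between $B^+$ and $B^-$ is $O(\beta|B^+||B^-|)$, and $q(B^-)\ge0$.

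Moreover $\operatorname{div}X_1=m(0)(|B^+|^2-|B^-|^2)$. Writing $\eta$ for $\eta(\sigma)$, we deduce from (11) and Young's inequality that
$$e-\operatorname{div}X_1\ge(\partial_n\eta)^2+c|\nabla_\perp\eta|^2+c\mathcal R+\frac{2y}{r^2}\big(m(\sigma)-m(0)-C_1\beta^2\big).\tag{14}$$

Next, (13) gives the identity
$$r^{1/2}\operatorname{div}X_2=-\tfrac{15}4+2|z-\nu|^2+\tfrac14|\omega_\perp|^2-r^2|B^-|^2-5r\,\omega_\perp\cdot b .$$
Consequently
$$\operatorname{div}X_2\ge-\tfrac{15}4r^{-1/2}+c\,r^{-1/2}\mathcal D-Cr^{3/2}\mathcal R.\tag{15}$$

Using (13), the identity $2\operatorname{Re}z=1+y-|z-1|^2$, and the bound $(1-\nu)|z|\le C\mathcal D$, we get
$$\operatorname{div}X_3=k'+\frac kr(1+y)+O(\mathcal D+r^2\mathcal R).\tag{16}$$

Finally, $\partial_r\eta=\nu\,\partial_n\eta+\omega_\perp\cdot\nabla_\perp\eta$. Completing squares gives
$$(\partial_n\eta)^2+c|\nabla_\perp\eta|^2-\operatorname{div}X_4\ge-\eta_*'^{\,2}-2\eta\,\Delta\eta_*-C\mathcal D.\tag{17}$$

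All four estimates are equalities for $M_*$. In particular,
$$\Phi[M_*]=-\tfrac{15}4r^{-1/2}+O(|\log r|).\tag{18}$$

Fix $\sigma_1\in(0,\frac1{20})$ so small that, for $\sigma\le\sigma_1$, the lower bound in Lemma 4 holds and
$$m(\sigma)-m(0)-C_1\beta^2\ge\tfrac12m'(0)\,\sigma.\tag{19}$$

**Step 2: the region $\sigma\ge\sigma_1$.** Put $p=|\nabla M|$. By (13), the part of $\operatorname{div}X_2$ that does not involve $\nabla M$ is $-\frac72\chi\,(1-\frac12\nu^2)r^{-1/2}$. Hence
$$\operatorname{div}X_2\ge-\tfrac72r^{-1/2}-C(r^{1/2}p+r^{3/2}p^2),\qquad|\operatorname{div}X_3|+|\operatorname{div}X_4|\le C(1+rp).$$
Lemma 6, the bound $\psi\ge-C$, and (18) give
$$\Phi[M]-\Phi[M_*]\ge cp^2+\tfrac14r^{-1/2}-C\big(r^{1/2}p+r^{3/2}p^2+|\log r|\big).$$
This is positive for all $p$ when $r$ is small.

**Step 3: the region $\sigma\le\sigma_1$.** Combine (14)–(17) with Lemma 4 and the definition of $k$. For small $r$,
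$$\Phi[M]-\Phi[M_*]\ge c\,r^{-1/2}\mathcal D+\Psi,\qquad \Psi=\Psi_0(\sigma)+\beta^2\Big(\frac{c_1}{\sigma^2}-\frac{2C_1y}{r^2}\Big),\tag{20}$$
where
$$\Psi_0(\sigma)=\frac{2y}{r^2}\big(m(\sigma)-m(\sigma_*)\big)+F(\sigma)-F(\sigma_*)-2\big(\eta(\sigma)-\eta_*\big)\Delta\eta_* .$$
By (19) and Lemmas 4 and 5,
$$\Psi\ge m'(0)\,y\sigma/r^2-C(y+|\log r|).\tag{21}$$

If $|z-1|\ge\frac1{10}$, then (21) gives $\Psi\ge-C|\log r|\,\mathcal D$. The right side of (20) is then positive for small $r$.

Assume now that $|z-1|\le\frac1{10}$, so $0.81\le y\le1.21$. By Lemma 4, there is $c_2>0$ such that, for small $r$ and $0<\sigma\le c_2r$,
$$\Psi_0''(\sigma)\ge\frac\theta{2\sigma^2},\qquad\frac{c_1}{\sigma^2}-\frac{2C_1y}{r^2}>0.\tag{22}$$
If $\sigma\ge c_2r$, then (21) gives $\Psi>0$ for small $r$.

It remains to treat $\sigma\le c_2r$. For small $r$ we also have $\sigma_*\le c_2r$. We have $\Psi_0(\sigma_*)=0$, and equation (10) gives
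$$\sigma_*\Psi_0'(\sigma_*)=\frac{2\sigma_*m'(\sigma_*)}{r^2}(y-1)=(\theta+O(r^2))(y-1)=:\frac\theta2\,\delta .$$
Here $|\delta|\le5|z-1|\le\frac12$. Put $t=\sigma/\sigma_*$ and integrate the first inequality in (22) twice:
$$\Psi_0(\sigma)\ge\frac\theta2\big[(1+\delta)(t-1)-\log t\big]\ge\frac\theta2\big[\log(1+\delta)-\delta\big]\ge-C|z-1|^2.\tag{23}$$
So the right side of (20) is nonnegative for small $r$.

If it vanishes, then $\mathcal D=0$, which gives $n=\omega$ and $\delta=0$. Then (22) and (23) force $\beta=0$ and $\sigma=\sigma_*$. Thus $M=M_*$. This proves Proposition 7 and Theorem B. ∎

**Remark.** Lemma 5 needs only $0<\varepsilon<\frac16$, that is, $2L_1<L_4<3L_1$. Throughout this range $Q_*$ solves the full Euler–Lagrange system off the origin, by equivariance. The fluxes are $O(r^{-1})$ and the other terms are $O(r^{-2})$, so it is also a weak solution across the origin. Thus singular weak solutions exist immediately beyond the upper endpoint in Theorem C.

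## 5. Proof of Theorem C

Put $\mathbf a(Q)=L_1I+L_4Q$ and $\Gamma_{kl}=\partial_kQ:\partial_lQ$. The assumption on $L_4$ makes both $\mathbf a(Q)$ and $L_1I+\frac32L_4Q$ uniformly positive definite on $K$. If $Q+W$ is admissible, minimality and the convexity of $f$ give
$$\int\mathbf a_{kl}(Q)\,\partial_kQ:\partial_lW+\big(\tfrac{L_4}2\Gamma+Dg(Q)\big):W+f(Q+W)-f(Q)\ \ge0.\tag{24}$$

Fix an interior point, which we take to be $0$, and a ball $B_R\Subset\Omega$. Let $\phi_\rho\in H^1_0(B_R)\cap L^\infty$ solve
$$-\operatorname{div}(\mathbf a(Q)\nabla\phi_\rho)=|B_\rho|^{-1}1_{B_\rho}.$$
The Green function bounds of Littman, Stampacchia and Weinberger [9] give $0\le\phi_\rho\le C/|x|$, and $\liminf_{\rho\to0}\phi_\rho\ge c/|x|$ on $B_{R/2}$. The constants depend only on the ellipticity bounds. For bounded $v\in H^1(B_R)$, comparison with its $\mathbf a(Q)$-harmonic replacement and the maximum principle give
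$$\int\mathbf a(Q)\nabla v\cdot\nabla\phi_\rho\le\operatorname{avg}_{B_\rho}v-\operatorname*{ess\,inf}_{B_R}v.\tag{25}$$

**Step 1: the scaled energy tends to zero.** Take $W=-t\phi_\rho Q$ in (24), with $t>0$ small. By convexity, $f(Q+W)-f(Q)\le Ct\phi_\rho$. Hence
$$\int\phi_\rho\,(L_1I+\tfrac32L_4Q):\Gamma\le\int\mathbf a(Q)\nabla(-\tfrac12|Q|^2)\cdot\nabla\phi_\rho+C\int\phi_\rho\le C .$$
Letting $\rho\to0$ shows that $|\nabla Q|^2/|x|$ is integrable near $0$. With $D(r)=\int_{B_r}(1+|\nabla Q|^2)$, it follows that $D(r)/r\to0$.

**Step 2: Hölder continuity.** For a cutoff $0\le\zeta\le1$, let $Q_\zeta=\int\zeta Q\big/\int\zeta$. By convexity and Jensen's inequality, the competitor $Q+\zeta(Q_\zeta-Q)$ does not increase $\int f$. Thus, for $r\le r_1<r_2\le2r$,
$$\int_{B_{r_1}}|\nabla Q|^2\le C\int_{B_{r_2}\setminus B_{r_1}}|\nabla Q|^2+\frac C{(r_2-r_1)^2}\int_{B_{2r}}|Q-\operatorname{avg}_{B_{2r}}Q|^2+Cr^3 .$$
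This holds for balls with any centre. Hole filling, the Sobolev–Poincaré inequality and Gehring's lemma [7, Ch. V] give $p>1$ such that
$$\big(\operatorname{avg}_{B_r}(1+|\nabla Q|^2)^p\big)^{1/p}\le C\operatorname{avg}_{B_{2r}}(1+|\nabla Q|^2).\tag{26}$$

Let $\bar Q=\operatorname{avg}_{B_r}Q$. Let $V$ minimize $\int_{B_r}\frac12\mathbf a_{kl}(\bar Q)\partial_kV:\partial_lV+f(V)$ with $V=Q$ on $\partial B_r$. As in §3.2, $V$ is the strong $H^1$ limit of solutions of
$$\mathbf a_{kl}(\bar Q)\partial_k\partial_lV_\delta=Df_\delta(V_\delta).$$
By convexity, $|\nabla V_\delta|^2$ is a subsolution of this constant-coefficient operator. Therefore $\int_{B_\rho}|\nabla V|^2\le C(\rho/r)^3\int_{B_r}|\nabla V|^2$ for $\rho\le r$.

Add (24), with $W=V-Q$, to the variational inequality for $V$. The terms containing $f$ cancel, and we obtain
$$\int_{B_r}|\nabla(Q-V)|^2\le C\int_{B_r}h\,(1+|\nabla Q|^2),\qquad h=|Q-\bar Q|+|Q-V| .$$
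Since $h$ is bounded, this estimate and Poincaré's inequality give $\operatorname{avg}_{B_r}h^2\le CD(r)/r$. Now apply Hölder's inequality and (26) to the right side, and combine with the decay of $\nabla V$. After renaming $2r$ as $r$, we find $\vartheta>0$ such that
$$D(\tau r)\le C\big[\tau^3+(D(r)/r)^\vartheta\big]D(r)\qquad(0<\tau<1).$$

Fix $\tau$ with $2C\tau^3\le\tau^{5/2}$. Once $(D(r)/r)^\vartheta\le\tau^3$, we have $D(\tau r)\le\tau^{5/2}D(r)$, and the smallness persists. By Step 1, the smallness holds at some fixed radius for all centres $x$ near $0$. Hence
$$\int_{B_\rho(x)}(1+|\nabla Q|^2)\le C\rho^{5/2}\tag{27}$$
for these centres. By Morrey's lemma, $Q\in C^{3/4}$ near $0$.

**Step 3: no contact.** Suppose $Q_0=Q(0)\in\partial K$. Let $N$ be the traceless part of the orthogonal projection onto $\ker(Q_0+\frac13I)$. Then $u=N:(Q-Q_0)$ is nonnegative and vanishes at $0$.

Also $Q_0+tN\in K^\circ$ for small $t>0$. By Lemma 2, it follows that $Df(P):N\le-c|Df(P)|$ for $P\in K^\circ$ near $Q_0$. For small $R$ and $t$, we may therefore take $W=t\phi_\rho N$ in (24). Dividing by $t$ and using Fatou's lemma gives
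$$c\int\phi_\rho|Df(Q)|\le\int\mathbf a(Q)\nabla u\cdot\nabla\phi_\rho+C\int\phi_\rho(1+|\nabla Q|^2).$$
Let $\rho\to0$, and use (25) and (27). We obtain
$$\operatorname{avg}_{B_{R/2}}|Df(Q)|\le CR^{-1/2}$$
for all small $R$. Lemma 3 with $\alpha=\frac34$ gives $Q_0\in K^\circ$, a contradiction.

Thus $Q$ is locally Hölder continuous with values in $K^\circ$. It is then a weak solution of its Euler–Lagrange system, which has smooth coefficients and quadratic growth in the gradient. Hölder continuous weak solutions of such systems are smooth [7, Ch. VI]. ∎
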